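\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\N}{{\mathcal N}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\ten}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\spfl}{sf}

\title{Atiyah's integrality problem for elliptic operators}
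\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the von Neumann dimension of the $L^2$-kernel of an elliptic operator on a Galois covering of a closed manifold need not be an integer if the deck group is torsion-free. The spin Dirac operator of a certain projective surface has a kernel of dimension $(128\log 2+136)/35$ on a covering with torsion-free nilpotent deck group. Transcendental values also occur for line bundles on Riemann surfaces, for eigenspaces of the scalar Laplacian on three-manifolds and for $L^2$-Hodge numbers. Furthermore every positive real number is attained by an operator of Laplace type on a four-manifold with a torsion-free solvable deck group. All these groups satisfy the strong Atiyah conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an elliptic differential operator on a closed manifold and let $\tilde D$ be its lift to a Galois covering with deck group $\Gamma$. Atiyah \cite{a} attached to the $L^2$-kernel of $\tilde D$ a real number $\dim_\Gamma \Ker \tilde D$ and proved that the corresponding index is an integer. The same number measures the size of a single crossing for the real-valued spectral flow of Phillips \cite{p}, which Wahl \cite{w} expressed as a winding number and applied to elliptic operators on coverings. Indeed, for selfadjoint $D$
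$$\lim_{\ve \downarrow 0}\spfl\bigl((\tilde D+t)_{t \in [-\ve,\ve]}\bigr)=\dim_\Gamma \Ker \tilde D \ .$$
Thus it is a basic problem of the theory to decide which real numbers occur.

Atiyah raised this question for the de Rham complex. Irrational $L^2$-Betti numbers were found by Austin \cite{au}, and all positive real numbers occur by results of Grabowski \cite{gr} and Pichot--Schick--\.Zuk \cite{psz}. These examples rely on torsion in $\Gamma$. For torsion-free $\Gamma$ the strong Atiyah conjecture is the assertion that kernels of matrices over $\C\Gamma$ have integral dimension. Linnell \cite{li} proved it for a class that contains all torsion-free solvable groups. For free abelian groups, Floquet theory gives integrality for every elliptic operator. Non-integral dimensions are familiar for Landau levels, but there the group acts only projectively. We know of no earlier non-integral example on a covering of a closed manifold with torsion-free solvable deck group.

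Our first main result (Theorem \ref{trans}) is that integrality fails for classical geometric operators, and already for torsion-free nilpotent groups of class two. We obtain transcendental dimensions for the kernel of the spin Dirac operator, for the holomorphic sections of a line bundle on a Riemann surface, for an eigenspace of the Laplace--Beltrami operator on functions, and for the holomorphic one-forms on a complex manifold. They all come from an exact formula (Theorem \ref{formula}), which expresses $L^2$-Dolbeault numbers as integrals of determinants over semialgebraic sets.

Our second main result (Theorem \ref{all}) determines the set of all values for torsion-free groups: every positive real number occurs, with a solvable group and an operator of Laplace type on a closed four-manifold. Neither result is a counterexample to the Atiyah conjecture for $L^2$-Betti numbers. They show that this conjecture has no counterpart for elliptic operators in general.

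The idea is to choose a subvariety of an abelian variety on which some indefinite line bundles become trivial. It has a covering of Heisenberg type, and the Fourier modes of the centre behave like real powers of these line bundles. In this way Landau levels with continuously varying flux appear on an ordinary covering. Subvarieties of this kind underlie the examples of nilpotent K\"ahler groups \cite{sv}\cite{ca}\cite{ct}. Real powers of line bundles were used in $L^2$-theory by Gromov \cite{g}, and their algebraic counterpart gives the cohomological rank functions of Jiang--Pareschi \cite{jp}. For the second result we let the projection onto such an $L^2$-kernel play the role of a torsion element in a lamplighter group. The hook-shaped clusters that we use are adapted from \cite{au}\cite{psz}.

The contents of the sections are as follows. In \S \ref{coh} we collect facts about $L^2$-cohomology. In \S \ref{gauss} we study real powers of line bundles on abelian varieties. The dimension formula is proven in \S \ref{form} and evaluated in \S \ref{values}. In \S \ref{nodal} we pass from sheaves on nodal curves to operators on four-manifolds, and in \S \ref{real} we use this to realize all positive real numbers.

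A $\Gamma$-covering need not be connected, unless it appears in the statement of Theorem \ref{trans} or Theorem \ref{all}. An operator of Laplace type is a formally selfadjoint differential operator of order two whose principal symbol is scalar and given by a Riemannian metric.

\section{Cohomology with coefficients in Hilbert bundles}
\label{coh}

Let $\N$ be a von Neumann algebra with a faithful normal trace $\tau$ such that $\tau(1)=1$. We use L\"uck's dimension function \cite[Ch.~6]{lu}. It is defined for all $\N$-modules, is additive on short exact sequences and agrees with the von Neumann dimension on finitely generated Hilbert modules. In particular the image of a morphism of such Hilbert modules has the same dimension as its closure.

By a Hilbert bundle we mean a locally trivial bundle of finitely generated Hilbert $\N$-modules. A $\Gamma$-covering $\tilde Y \to Y$ defines the flat Hilbert bundle $\Hh=\tilde Y\times_\Gamma \ell^2\Gamma$. Here $\Gamma$ acts on $\ell^2\Gamma$ from the left and the group von Neumann algebra $\N\Gamma$ from the right. We use the following standard facts.

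\begin{itemize}
\item Consider an elliptic complex with coefficients in a Hilbert bundle on a closed manifold. The cohomology of its smooth sections has in each degree the same dimension as the kernel of the Laplacian. (The spectral projection of the Laplacian for $[0,1]$ has finite trace and splits off a contractible complex; see \cite{bfkm} and \cite[Ch.~6]{lu}.) For a holomorphic Hilbert bundle the Dolbeault complex computes the sheaf cohomology.

\item For a covering of a complex space $Y$ there is an exact functor $\Ss \mapsto \Ss\ten\Hh$ from coherent sheaves to sheaves of $\N\Gamma$-modules. It is the usual tensor product on vector bundles and commutes with direct images under finite maps \cite{cd}\cite{e}. For compact $Y$ we set
$$H^q(\tilde Y,\Ss):=H^q(Y,\Ss\ten \Hh), \qquad h^q(\tilde Y,\Ss):=\dim_\Gamma H^q(\tilde Y,\Ss) \ .$$
For a vector bundle on a manifold, $h^q$ is the $\Gamma$-dimension of the space of $L^2$-harmonic $(0,q)$-forms on $\tilde Y$.

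\item Inducing a covering from a group to a larger one does not change dimensions. Hence a covering of a connected space may be replaced by one of its components, whose deck group is a subgroup of $\Gamma$.
\end{itemize}

\begin{lem}
\label{restr}
Let $Y$ be a smooth projective variety with a covering, $F$ a vector bundle and $L$ an ample line bundle on $Y$. Let $m$ be large and let $\Sigma$ be a smooth divisor of $L^m$. The restriction $H^0(\tilde Y,F) \to H^0(\tilde \Sigma,F)$ is injective if $\dim Y=1$ and bijective if $\dim Y=2$.
\end{lem}

\begin{proof}
Let $q<\dim Y$. By the Bochner--Kodaira--Nakano inequality the Laplacian on $(0,q)$-forms with values in $F\ten L^{-m}\ten \Hh$ has a positive lower bound. Thus $H^q(\tilde Y,F\ten L^{-m})=0$, and the assertion follows from the long exact sequence.
\end{proof}

\section{Gaussian bundles}
\label{gauss}

Let $E=\C/\Z[i]$ and let $B$ be a real symmetric $m\times m$-matrix. The operators
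$$(T_\lambda f)(z)=e^{\pi\lambda^*Bz-\frac{\pi}{2}\lambda^*B\lambda}f(z-\lambda), \qquad \lambda \in \Z[i]^m,$$
preserve holomorphy and form a projective unitary representation on $L^2(\C^m,e^{-\pi z^*Bz})$. Let $\N_B$ be the corresponding twisted group von Neumann algebra with its canonical trace.

\begin{ddd}
The {\rm Gaussian bundle} $\G_B$ on $E^m$ is defined as follows. Its sections over an open set $U$ are the holomorphic functions on the preimage of $U$ in $\C^m$ that are square integrable with weight $e^{-\pi z^*Bz}$ over the preimage of each compact subset of $U$.
\end{ddd}

This is a holomorphic Hilbert bundle over $\N_B$ with fibre $\ell^2(\Z[i]^m)$. A trivialization over a small ball with lift $U_0$ is given by $f \mapsto (T_\lambda f|_{U_0})_\lambda$.

Let $B'$ be integral and let $F$ be a line bundle on $E^m$ whose Appell--Humbert form is $B'$. Then $\G_B\ten F \cong \G_{B+B'}$, where the two algebras are identified by means of the semicharacter of $F$. We also have $\G_{B_1\oplus B_2}=\G_{B_1}\boxtimes \G_{B_2}$.

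\begin{lem}
\label{landau}
Let $B$ be invertible with $q$ negative eigenvalues. Then $H^k(E^m,\G_B)=0$ for $k \neq q$, and $H^q(E^m,\G_B)$ is Hausdorff and is a Hilbert module of dimension $|\det B|$.
\end{lem}

\begin{proof}
The Dolbeault Laplacian of $\G_B$ is the Dolbeault Laplacian of $\C^m$ with weight $e^{-\pi z^*Bz}$. After an orthogonal change of coordinates it separates into Landau Hamiltonians, one for each eigenvalue $\mu$ of $B$. For each of them zero is isolated in the spectrum. The kernel lies in degree $0$ if $\mu>0$ and in degree $1$ if $\mu<0$, and the projection onto it has the constant density $|\mu|$. Since $E^m$ has volume one, the assertion follows.
\end{proof}

We fix a line bundle $L$ of degree two on $E$ and a basis of its sections. They define a double covering $\wp:E \to \Pp^1$ with $\wp^*\Oo(1)=L$. Note that $\G_\mu\ten L\cong \G_{\mu+2}$ for $\mu \in \R$.

\begin{lem}
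\label{split}
For $0<\theta<1$ there are Hilbert modules $V_0,V_1$ of dimension $2-2\theta$ resp. $2\theta$ such that
$$\wp_*\G_{2-2\theta}\cong (V_0\ten \Oo) \oplus (V_1\ten \Oo(-1)) \ .$$
\end{lem}

\begin{proof}
The sheaf $\W=\wp_*\G_{2-2\theta}$ is a holomorphic Hilbert bundle with fibres of dimension two, and $\W(-1)=\wp_*\G_{-2\theta}$. By the previous lemma $H^1(\W)=0$ and $H^0(\W(-1))=0$, and $V_0:=H^0(\W)$ has dimension $2-2\theta$. Hence for each $x \in \Pp^1$ there is an exact sequence of Hilbert modules and continuous maps
$$0 \to V_0 \to \W_x \to H^1(\W(-1)) \to 0 \ .$$
Thus evaluation is injective with closed range, so it embeds $V_0\ten\Oo$ as a subbundle of $\W$. The quotient bundle $Q$ has fibres of dimension $2\theta$.

The long exact sequence gives $H^0(Q)=H^1(Q)=0$. Therefore evaluation maps $V_1:=H^0(Q(1))$ bijectively onto each fibre of $Q(1)$, and $Q\cong V_1\ten\Oo(-1)$. The class of the extension lies in $H^1(\Pp^1,\Hom(V_1,V_0)\ten \Oo(1))$, where $\Hom$ denotes the Banach space of bounded module maps. This group vanishes by Laurent expansion.
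\end{proof}

\section{A dimension formula for nilpotent coverings}
\label{form}

Let $v_1,\dots,v_r \in \Z^n$ be non-zero vectors that span $\R^n$. We regard them also as linear forms on $\C^n$ and as homomorphisms $E^n \to E$. For $g_1,\dots,g_r \in {\rm SL}_2(\C)$ define
$$X=\{(z,w)\in E^n\times E^r~|~\wp(v_jz)=g_j\wp(w_j) \mbox{ for } j=1,\dots,r\} \ .$$
We choose the $g_j$ general. Then $X$ is smooth of dimension $n$ by Kleiman's transversality theorem. The projections $p:X\to E^n$ and $X \to E^r$ are finite.

On $X$ we have $v_j^*L\cong w_j^*L$. By adjunction $K_X\cong \bigotimes_j w_j^*L^2$. Hence
$$S:=\bigotimes_{j=1}^r w_j^*L$$
is an ample square root of $K_X$.

Next we construct the covering. The chosen sections of $L$ form a pair of theta functions $\vartheta:\C \to \C^2\setminus\{0\}$. It satisfies $\vartheta(\zeta+\lambda)=e^{l_\lambda(\zeta)}\vartheta(\zeta)$ for $\lambda \in \Z[i]$ with affine functions $l_\lambda$, and $|\vartheta(\zeta)|^2e^{-2\pi|\zeta|^2}$ is periodic. On the preimage $\bar X$ of $X$ in $\C^{n+r}$ the equations
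$$\vartheta(v_jz)=t_j(z,w)\,g_j\vartheta(w_j)$$
define holomorphic functions $t_j$ without zeros. We set
$$\tilde X=\{(z,w,u)\in \bar X\times \C^r~|~e^{2\pi i u_j}=t_j(z,w) \mbox{ for } j=1,\dots,r\} \ .$$
Let $\Gamma$ be the group of all affine maps $(z,w,u)\mapsto (z+\lambda,w+\mu,u')$ with $(\lambda,\mu)\in \Z[i]^{n+r}$ and
$$2\pi i\, u_j'\equiv 2\pi i\, u_j+l_{v_j\lambda}(v_jz)-l_{\mu_j}(w_j) \mod 2\pi i\Z \ .$$
Then $\tilde X \to X$ is a $\Gamma$-covering. The group $\Gamma$ is a central extension of $\Z[i]^{n+r}$ by $\Z^r$. Thus it is torsion-free and nilpotent of class at most two.

For $y \in \R^r$ let $A(y)=\sum_j y_jv_jv_j^T$. Let $\Omega_q$ be the set of those $y \in [-1,1]^r$ for which $A(y)$ has exactly $q$ negative eigenvalues.

\begin{theorem}
\label{formula}
For $q=0,\dots,n$
$$h^q(\tilde X,S)=2^{n+r}\int_{\Omega_q}|\det A(y)|\prod_{j=1}^r(1-|y_j|)~dy \ .$$
\end{theorem}

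\begin{proof}
Fourier series with respect to the central subgroup $\Z^r$ decompose $\N\Gamma$, its trace, the bundle $\Hh$ and the Dolbeault Laplacian as direct integrals over $\theta \in (0,1)^r$. Hence
\begin{equation}
\label{dirint}
h^q(\tilde X,S)=\int_{(0,1)^r}\dim H^q(X,S\ten \Hh_\theta)~d\theta \ .
\end{equation}
Here the local holomorphic sections of $\Hh_\theta$ are the functions $e^{-2\pi i\,\theta\cdot u}f(z,w)$, where $f$ is holomorphic on the corresponding part of $\bar X$ and square integrable with weight $\prod_j|t_j|^{-2\theta_j}$.

Up to a positive periodic factor this weight equals
$$\exp\Bigl(-2\pi\sum_j\theta_j|v_jz|^2+2\pi\sum_j\theta_j|w_j|^2\Bigr) \ .$$
This is the Gaussian weight of the matrix $B=2A(\theta)\oplus{\rm diag}(-2\theta_j)$. An element of $\Gamma$ acts on $f$ by a translation followed by multiplication with the exponential of an affine function, and it preserves the Gaussian weight. Thus it acts as a unimodular multiple of some $T_\lambda$. It follows that $\Hh_\theta\cong\G_B|_X$, and therefore
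$$S\ten\Hh_\theta\cong p^*\G_{2A(\theta)}\ten\bigotimes_{j=1}^r w_j^*\G_{2-2\theta_j} \ .$$

The map $p$ is the fibre product of the base changes of the finite flat map $\wp$ along the maps $g_j^{-1}\wp v_j:E^n \to \Pp^1$. Hence
$$p_*(S\ten\Hh_\theta)\cong \G_{2A(\theta)}\ten\bigotimes_{j=1}^r (g_j^{-1}\wp v_j)^*\,\wp_*\G_{2-2\theta_j} \ .$$
Locally over $E^n$ this is the usual isomorphism for $p_*\Oo_X$, tensored with a fixed Hilbert space.

Now we apply Lemma \ref{split} to each factor. The pullback of $\Oo(-1)$ is $v_j^*L^{-1}$, whose Appell--Humbert form is $-2v_jv_j^T$. We obtain
$$p_*(S\ten\Hh_\theta)\cong\bigoplus_{k\in\{0,1\}^r}\G_{2A(\theta-k)}\ten V_k \ ,$$
where $V_k$ is a Hilbert module over the tensor product of the algebras $\N_{2-2\theta_j}$, with
$$\dim V_k=\prod_{j=1}^r 2(1-|\theta_j-k_j|) \ .$$

For almost every $\theta$ all matrices $A(\theta-k)$ are invertible. Since $p$ is finite, Lemma \ref{landau} then gives
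$$\dim H^q(X,S\ten\Hh_\theta)=\sum_{k:\ \theta-k\in\Omega_q}2^n|\det A(\theta-k)|\,\dim V_k \ .$$
The cubes $(0,1)^r-k$ fill $[-1,1]^r$ up to a null set, so the assertion follows from (\ref{dirint}).
\end{proof}

{\bf Example.} Let $n=r=1$ and $v_1=1$. Then $X$ is a double covering of $E$ with eight branch points, hence a connected curve of genus five. We denote it by $C$, and we denote its deck group by $\Gamma_C$. We get
\begin{equation}
\label{twothirds}
h^0(\tilde C,S)=h^1(\tilde C,S)=4\int_0^1y(1-y)~dy=\tfrac 23 \ .
\end{equation}

\section{Transcendental values}
\label{values}

Throughout this section
$$\alpha=\frac{32\log 2+34}{35} \ .$$
This number is transcendental by Lindemann's theorem.

\begin{theorem}
\label{trans}
There are closed connected manifolds as follows, each with a connected Galois covering whose deck group $\Gamma$ is torsion-free and nilpotent of class at most two.
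\begin{enumerate}
\item A smooth complex projective surface with a spin structure and a K\"ahler metric such that the $L^2$-kernel of the Dirac operator has $\Gamma$-dimension $4\alpha$.
\item A Riemann surface with a holomorphic line bundle whose holomorphic $L^2$-sections have $\Gamma$-dimension $\alpha$.
\item A Riemannian three-manifold such that the Laplace--Beltrami operator on functions on the covering has an eigenspace of $\Gamma$-dimension $2\alpha$.
\item A complex manifold of complex dimension four such that the $\Gamma$-dimension of the holomorphic $L^2$-one-forms is in $\alpha+\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \S \ref{coh} we may pass to a component of the covering whenever it is convenient.

(1) Let $n=2$, $r=3$ and $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,1)$. Then $X$ is the fibre product of three double coverings of $E^2$ whose branch divisors are non-empty and have no common component. Hence $X$ is connected. The Dirac operator of the spin structure $S$ is a multiple of $\db+\db^*$ on $(0,*)$-forms with values in $S$. We write $h^q=h^q(\tilde X,S)$.

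We have $\det A(y)=y_1y_2+y_2y_3+y_1y_3$. Up to a null set $\Omega_0$ consists of four parts. The first is $[0,1]^3$, which contributes $3\cdot\frac 16\cdot\frac 16\cdot\frac 12=\frac 1{24}$ to the integral in Theorem \ref{formula}. In each of the other three, two coordinates $a,b$ are positive and the third is $-c$ with $0<c<m:=\frac{ab}{a+b}$. There $\det A=(a+b)(m-c)$. Each of these parts contributes
$$J=\int_0^1\int_0^1(1-a)(1-b)(a+b)\Bigl(\frac{m^2}{2}-\frac{m^3}{6}\Bigr)~da\,db \ .$$
We use the symmetry in $a,b$, substitute $b=au$ with $0<u<1$ and integrate over $a$. This gives
\begin{eqnarray*}
J&=&\int_0^1\Bigl(\frac 1{30}-\frac u{42}\Bigr)\frac{u^2}{1+u}~du-\frac 13\int_0^1\Bigl(\frac 1{42}-\frac u{56}\Bigr)\frac{u^3}{(1+u)^2}~du\\
&=&\Bigl(\frac{2\log 2}{35}-\frac{23}{630}\Bigr)-\frac 13\Bigl(\frac{\log 2}{7}-\frac{11}{112}\Bigr) \ .
\end{eqnarray*}
Thus $3J=\frac{\log 2}{35}-\frac{19}{1680}$ and $h^0=32(\frac 1{24}+3J)=\alpha$.

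The substitution $y \mapsto -y$ shows that $h^2=h^0$. Since $\det A(y)\prod_j(1-|y_j|)$ has integral zero over $[-1,1]^3$, we have $h^1=h^0+h^2$. Hence $h^0+h^1+h^2=4\alpha$.

(2) Let $\Sigma \subset X$ be a smooth divisor of $S^{2k}$ with $k$ large and let $F=S|_\Sigma$. Then $\Sigma$ is connected, and $h^0(\tilde\Sigma,F)=\alpha$ by Lemma \ref{restr}. For the following we note that $\Sigma$ has genus $g\ge 2$ and that the degree of $F$ is positive and even. We take $\tilde\Sigma$ connected. Its deck group is infinite because $\alpha$ is irrational.

(3) We use a circle bundle, as in \cite{kos}. Endow $\Sigma$ with its hyperbolic metric and $F$ with a hermitian metric of constant curvature. Let $M$ be the unit circle bundle of $F^{-1}$ with the connection metric whose fibres have length $2\pi\ve$, and pull the covering back to $M$.

Fourier series along the fibres identify $L^2(\tilde M)$ with $\bigoplus_{k\in\Z}L^2(\tilde\Sigma,F^k)$. On the $k$-th summand the Laplacian is $\nabla^*\nabla+k^2\ve^{-2}$. Complex conjugation interchanges the summands for $k$ and $-k$. For $k\ge 0$ we have $\nabla^*\nabla=2\db^*\db+k\beta$ with a constant $\beta>0$.

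Consider the number $\beta+\ve^{-2}$. It lies below the spectrum on the summands with $|k|\ge 2$. For all but countably many $\ve$ it is not an eigenvalue on the summand $k=0$. On each of the summands $k=\pm 1$ its eigenspace has dimension $\alpha$.

(4) Let $F'$ be a square root of $F$ and let $P$ be the principal ${\rm SL}_2(\C)$-bundle of $F'\oplus F'^{-1}$. Choose a cocompact lattice $\Lambda\subset{\rm SL}_2(\C)$, set $M=P/\Lambda$ and pull the covering back from $\Sigma$.

The tangent bundle of $M$ is the pullback of the Atiyah bundle
$$\At(P)=TP/{\rm SL}_2(\C)\cong \At(F')\oplus F\oplus F^{-1} \ .$$
The fibres of $M \to \Sigma$ are compact and connected. Therefore the holomorphic $L^2$-one-forms on $\tilde M$ correspond to the elements of $H^0(\tilde\Sigma,\At(P)^*)$.

There is an exact sequence $0\to K_\Sigma\to \At(F')^*\to\Oo\to 0$. Since $\tilde\Sigma$ is complete and has infinite volume, $\Oo$ and $F^{-1}$ have no non-zero holomorphic $L^2$-sections. By Serre duality and the $L^2$-index theorem \cite{a} we get $h^0(\tilde\Sigma,K_\Sigma)=g-1$. Hence the dimension in question is $g-1+\alpha$.
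\end{proof}

\section{Nodal curves and operators of Laplace type}
\label{nodal}

In \S \ref{real} we will impose linear equations with coefficients in $\Z\Gamma$ on the values of holomorphic $L^2$-sections. Such equations are gluing conditions on a nodal curve. Here we show that they can be encoded in an elliptic operator.

\begin{ddd}
Let $Z$ be a reduced projective curve with at most ordinary double points and let $\nu:Z'\to Z$ be its normalization. A {\rm glued sheaf} on $Z$ is the kernel of a homomorphism from $\nu_*F$ to a sum of skyscraper sheaves $\C$ at the nodes, where $F$ is a vector bundle on $Z'$. The rank of $F$ may depend on the component and may be zero.
\end{ddd}

\begin{prop}
\label{realize}
Let $\Ss$ be a glued sheaf on $Z$ and let $\tilde Z \to Z$ be a $\Gamma$-covering. Then there are a closed connected four-manifold $M$, a $\Gamma$-covering $\tilde M$ and an operator $\Delta$ of Laplace type on $M$ such that
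$$\dim_\Gamma\Ker\tilde\Delta=h^0(\tilde Z,\Ss) \ .$$
If $\tilde Z$ is connected and $\Gamma$ is finitely presented, then $\tilde M$ can be chosen simply connected.
\end{prop}

\begin{proof}
We may assume that $Z$ is connected, since we can join its components by projective lines carrying the zero bundle.

First we construct $M$. A projective curve with planar singularities lies on a smooth projective surface \cite{ak}. The sheaf $\Ss$ has depth one at each point of its support. Hence on this surface there is an exact sequence
$$0\to F_1\stackrel{\phi}{\longrightarrow}F_0\to\Ss\to 0$$
with vector bundles $F_0,F_1$. If $f$ is a local equation of $Z$, then $f\phi^{-1}$ is holomorphic.

Let $U$ be a compact regular neighbourhood of $Z$ with smooth boundary and let $M$ be its double. Since $M$ retracts onto $U$ and $U$ is homotopy equivalent to $Z$, the bundle $F_0$ and the covering extend to $M$. Under the additional hypotheses of the proposition, the kernel of $\pi_1(M)\to\Gamma$ is normally generated by finitely many disjoint embedded circles that miss $Z$. In that case we perform surgery on them; the bundle $F_0$ and the covering extend over the surgery. In either case we extend $F_1$ so that $\phi$ is an isomorphism on $M\setminus Z$.

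The manifold $M$ is complex near $Z$. We need a complex that behaves like the Dolbeault complex along $Z$ and like the de Rham complex elsewhere. Let $T$ be the bundle that equals
$$\bigl(\Lambda^{1,0}\ten\Oo(2Z)\bigr)\oplus\Lambda^{0,1}$$
near $Z$ and $T^*M\ten\C$ on $M\setminus Z$. Thus near $Z$ a section of $\Lambda^jT$ is a sum of terms $f^{-2k}\omega$ with $\omega$ smooth of type $(k,j-k)$. The natural map $\iota:T^*M\to T$ is injective on real covectors.

Let $\A^j(F_i)$ be the sheaf of smooth sections of $\Lambda^jT\ten F_i\ten\Hh$. Choose a connection on $F_0$ that has the form $\nabla=\db+\nabla'$ near $Z$, with $\nabla'$ of type $(1,0)$, and couple it to $\Hh$. We have
\begin{equation}
\label{divis}
\nabla(f^{-2k}\omega)=f^{-2k}\db\omega+f\cdot f^{-2k-2}\bigl(f\nabla'\omega-2k\,\partial f\wedge\omega\bigr) \ .
\end{equation}
Hence $\nabla$ maps $\A^j(F_0)$ to $\A^{j+1}(F_0)$, and $\nabla-\db$ is divisible by $f$. Near $Z$ the curvature $\nabla^2$ has no part of type $(0,2)$, so it is divisible by $f$ as well. Therefore
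$$\nabla_1=\phi^{-1}\nabla\phi, \qquad R=\phi^{-1}\nabla^2$$
have smooth coefficients, and $R$ has order zero. On ${\mathcal K}^j=\A^j(F_0)\oplus\A^{j+1}(F_1)$ we define
$$\delta(\xi,\eta)=(\nabla\xi+\phi\eta,\ -\nabla_1\eta-R\xi) \ .$$
Then $\delta^2=0$. (This is a flat superconnection in the spirit of \cite{bl}.)

The symbol of $\delta$ at a covector $\zeta$ is, up to sign, exterior multiplication by $\iota(\zeta)$ on each summand. We choose a volume form and hermitian metrics on $T,F_0,F_1$. Then $\delta\delta^*+\delta^*\delta$ has the scalar symbol $|\iota(\zeta)|^2$. Let $\Delta$ be this operator in degree zero, taken without the coefficients $\Hh$. By \S \ref{coh} it remains to identify the cohomology of the global sections of ${\mathcal K}$ in degree zero with $H^0(\tilde Z,\Ss)$.

The map $\phi$ is injective on smooth sections, and the pairs $(\phi\gamma,\eta)$ form a subcomplex of ${\mathcal K}$. In the coordinates $\gamma$ and $\eta'=\eta+\nabla_1\gamma$ its differential is $(\gamma,\eta')\mapsto(\eta',0)$, so it is contractible. All sheaves involved are fine. Thus the cohomology in question is the space of global sections of the kernel of
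$$\nabla:\A^0(F_0)/\phi\A^0(F_1)\to\A^1(F_0)/\phi\A^1(F_1) \ .$$
These sheaves are supported on $Z$, and by (\ref{divis}) the map is induced by $\db$.

Suppose that locally $\db\xi=\phi\eta$. Then $\eta$ has type $(0,1)$ and $\db\eta=0$. So locally $\eta=\db\gamma$, and $\xi-\phi\gamma$ is holomorphic. Furthermore $\phi\gamma$ is holomorphic only if $\gamma$ is. Hence the kernel is the cokernel of $\phi$ on holomorphic sections with coefficients in $\Hh$, which is $\Ss\ten\Hh$.
\end{proof}

Finitely generated nilpotent groups are finitely presented. Applying the proposition to Theorem \ref{trans}(2) we obtain an example on a universal covering.

\begin{cor}
There are a closed four-manifold with torsion-free nilpotent fundamental group and an operator of Laplace type on it whose $L^2$-kernel on the universal covering has dimension $(32\log 2+34)/35$.
\end{cor}

\section{Arbitrary real values}
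\label{real}

Let $\D$ be the set of all numbers $h^0(\tilde Z,\Ss)$, where $\Ss$ is a glued sheaf and the deck group is torsion-free and solvable.

\begin{lem}
\label{closed}
The set $\D$ is closed under addition and under multiplication by $\frac 23$.
\end{lem}

\begin{proof}
For sums we take the disjoint union of the curves and induce both coverings to the product of the groups.

Let $\Ss\subset\nu_*F$ be a glued sheaf on $Z$. Then $H^0(\tilde Z,\Ss)$ is the kernel of a map $\Phi:H^0(\tilde Z',F)\to(\ell^2\Gamma)^k$, which is given by evaluations at the preimages of the nodes. Let $C$ be the curve from (\ref{twothirds}). By the K\"unneth formula the same gluing conditions define the map
$$\Phi\ten 1:H^0(\tilde Z'\times\tilde C,F\boxtimes S)\to\bigl(\ell^2\Gamma\ten H^0(\tilde C,S)\bigr)^k \ .$$
Its kernel has dimension $\frac 23h^0(\tilde Z,\Ss)$ over $\Gamma\times\Gamma_C$.

Let $Z_1\subset Z\times C$ be a general divisor of a high power of an ample line bundle. By Bertini's theorem its preimage $Z_1'$ in $Z'\times C$ is smooth, and it is transversal to the curves $\{x\}\times C$ for $x$ above a node. Hence $Z_1$ is a nodal curve with normalization $Z_1'$. The bundle $F\boxtimes S$ and the gluing conditions restrict to a glued sheaf $\Ss_1$ on $Z_1$.

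By Lemma \ref{restr} the restriction is bijective on the source of $\Phi\ten 1$ and injective on its target. Thus $H^0(\tilde Z_1,\Ss_1)\cong\Ker(\Phi\ten 1)$.
\end{proof}

\begin{prop}
\label{cantor}
There are $\beta_0\ge 0$, $\beta_1>0$ and $\lambda\in(0,1)$ such that
$$\beta_0+\beta_1\sum_{k=0}^\infty\ve_k\lambda^k\in\D$$
for every sequence $(\ve_k)_{k\ge 0}$ in $\{0,1\}$.
\end{prop}

\begin{proof}
Let $V=H^0(\tilde C,S)$. Choose a point of $C$ at which the evaluation $e:V\to\ell^2\Gamma_C$ is non-zero. The closure of its image is $p\,\ell^2\Gamma_C$ for a projection $p\in\N\Gamma_C$. We set $t=\tau(p)$ and $s=1-t$. By (\ref{twothirds}) we have $0<t\le\frac 23$.

{\it The group.} Let $G=\Z\wr\Z$ with generators $a,b$ such that the elements $a^iba^{-i}$, $i \in \Z$, are a basis of the base group. For a set $I$ of non-negative integers let $K_I$ be the subgroup generated by the $a^iba^{-i}$ with $i\in I$. Then
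\begin{equation}
\label{coinc}
a^iba^{-j}\in K_I \mbox{ if and only if } i=j\in I \ .
\end{equation}
Consider the $G$-set $Y=G\sqcup G\sqcup G\sqcup G/K_I$ and let $y_1,\dots,y_4$ be the base points of its four orbits. The group
$$\Gamma=\Bigl(\bigoplus_{y\in Y}\Gamma_C\Bigr)\rtimes G$$
is torsion-free and solvable. Let $p_y\in\N\Gamma$ be the copy of $p$ in the summand $y$ and let $R_y=p_y\ell^2\Gamma$. The projections $p_y$ commute and are independent with respect to $\tau$.

Let $W_I$ be the module of all $(x_1,x_2)\in(\ell^2\Gamma)^2$ that satisfy the following seven conditions:
\begin{equation}
\label{system}
\begin{gathered}
x_1-ax_1\in R_{y_1},\qquad x_1-bx_2\in R_{y_2},\qquad x_2-a^{-1}x_2\in R_{y_3},\\
x_1\in R_{y_1}+R_{y_2},\qquad x_2\in R_{b^{-1}y_2}+R_{ay_3},\\
x_1\in R_{y_4},\qquad x_2\in R_{y_4} \ .
\end{gathered}
\end{equation}

{\it The sheaf.} We claim that $\dim W_I+\kappa\in\D$ for a constant $\kappa$ independent of $I$.

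For each of the nine occurrences of a space $R_y$ in (\ref{system}) we take a copy of $(C,S)$, with the $\Gamma$-covering induced from the summand $y$. Evaluation maps its holomorphic $L^2$-sections onto a dense submodule of $R_y$. For each of $x_1,x_2$ we take a copy of $(\Pp^1,\Oo)$ with the trivial covering; its sections form $\ell^2\Gamma$. We regard the sections on these eleven curves as unknowns. Each condition in (\ref{system}) then becomes an equation $\sum_{l=1}^k\pm\gamma_l\xi_l=0$, where $\gamma_l\in G$ and $\xi_l$ is the value of an unknown at a point.

For each equation we take a further projective line, with the trivial covering and the trivial bundle $\{u\in\Oo^k~|~\sum_l\pm u_l=0\}$. For $l=1,\dots,k$ we attach it by a node to the curve of the $l$-th unknown, using distinct points for distinct nodes. At this node we glue the coverings by $\gamma_l$, and we require the coordinate $u_l$ to agree with the value on the other branch. This defines a glued sheaf $\Ss$ and a covering $\tilde Z$ such that $H^0(\tilde Z,\Ss)$ is the module of solutions of the seven equations.

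Consider the map that sends a solution to $(x_1,x_2)$. The dense submodules above have the same dimension as the spaces $R_y$. By additivity the image of the map has the same dimension as $W_I$. Its kernel has dimension $\kappa=9\dim\Ker e+2t^2$, where each term $t^2$ comes from the intersection of the two summands in a condition of the second line of (\ref{system}). This proves the claim.

{\it The dimension of $W_I$.} The projections $q_y=1-p_y$ and the group $G$ generate the crossed product of $G$ with the Bernoulli space $\{0,1\}^Y$. We say that the lamp $y$ is on if $q_y=1$. This has probability $s$. Write
$$x_i=\sum_{g\in G}g^{-1}x_i(g), \qquad x_i(g)\in\ell^2\Bigl(\bigoplus_{y\in Y}\Gamma_C\Bigr) \ .$$
Then $(q_yx_i)(g)=q_{gy}x_i(g)$ and $(\gamma x_i)(g)=x_i(g\gamma)$ for $\gamma \in G$.

For each configuration of the lamps we define a directed graph on $\{1,2\}\times G$. It has the arrow
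\begin{align*}
(1,g)&\to(1,ga) &&\mbox{if $gy_1$ is on,}\\
(1,g)&\to(2,gb) &&\mbox{if $gy_2$ is on,}\\
(2,g)&\to(2,ga^{-1}) &&\mbox{if $gy_3$ is on.}
\end{align*}
A vertex $(i,g)$ is called bad if it has two outgoing arrows, or two incoming arrows, or if $gy_4$ is on. Note that $R_y+R_{y'}=\Ker(q_yq_{y'})$. Thus (\ref{system}) says that $x$ is constant on each component of the graph and vanishes at the bad vertices.

A component without bad vertices is a directed path, and almost surely it is finite. The diagonal entry of the projection onto the solution space is $1/k$ at a vertex in such a component with $k$ vertices, and it is zero elsewhere. Hence $\dim W_I$ is the sum, over all finite directed paths up to left translation, of the probability that the path is a component without bad vertices.

The cosets $a^iK_I$ are distinct. Therefore the paths contained in $\{1\}\times G$ or in $\{2\}\times G$ contribute a constant independent of $I$. Every other path has a unique translate of the form
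$$(1,a^{1-m})\to\dots\to(1,1)\to(2,b)\to\dots\to(2,ba^{1-l}), \qquad m,l\ge 1 \ .$$
It is a component without bad vertices if and only if the following three independent events occur.
\begin{itemize}
\item The $m+l-1$ lamps that belong to its arrows are on.
\item The lamps that belong to the other possible arrows at its vertices are off. These are $y_1$, $a^{-m}y_1$, $bay_3$, $ba^{1-l}y_3$, the lamps $a^{-i}y_2$ with $0<i<m$ and the lamps $ba^{-j}b^{-1}y_2$ with $0<j<l$. They are distinct, and their number is $m+l+2$.
\item The lamps $a^{-i}y_4$ with $0\le i<m$ and $ba^{-j}y_4$ with $0\le j<l$ are off. By (\ref{coinc}) their number is $m+l-N_I(\min(m,l)-1)$, where $N_I(k)=|I\cap[0,k]|$.
\end{itemize}
With $\rho=st^2$ the probability equals $st^6\rho^{m+l-2}\,t^{-N_I(\min(m,l)-1)}$. Summing first over the pairs with $\min(m,l)=k+1$ we get
$$\dim W_I={\rm const}+st^6\,\frac{1+\rho}{1-\rho}\sum_{k=0}^\infty\rho^{2k}t^{-N_I(k)} \ .$$

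Now let $I=\{2k+1-\ve_k~|~k\ge 0\}$. Then $N_I(2k)=k+\ve_k$ and $N_I(2k+1)=k+1$. With $\lambda=\rho^4/t\in(0,1)$ the last series equals a constant plus $(t^{-1}-1)\sum_k\ve_k\lambda^k$. This shows the assertion.
\end{proof}

\begin{theorem}
\label{all}
For every real number $x>0$ there are a closed connected four-manifold, a connected Galois covering with finitely generated torsion-free solvable deck group $\Gamma$, and an operator $\Delta$ of Laplace type such that
$$\dim_\Gamma\Ker\tilde\Delta=x \ .$$
\end{theorem}

\begin{proof}
Let $N\ge 1/\lambda$ be an integer. By the greedy algorithm every number in $[0,N/(1-\lambda)]$ can be written as $\sum_kd_k\lambda^k$ with $d_k\in\{0,\dots,N\}$. Thus the sums of $N$ numbers from Prop. \ref{cantor} fill an interval of positive length. By Lemma \ref{closed} this interval lies in $\D$.

Since $\D$ is closed under addition, it contains all sufficiently large real numbers. Since it is closed under multiplication by $\frac 23$, it contains all positive ones. Now we apply Prop. \ref{realize} and pass to a component of the covering. Its deck group is a subgroup of a torsion-free solvable group and a quotient of the fundamental group of a closed manifold.
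\end{proof}

\end{document}
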